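\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\rev}{\textsc{Rev}}
\newcommand{\srev}{\textsc{SRev}}
\newcommand{\vcg}{\textsc{VCG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vv}{\overline{\varphi}}

\begin{document}
\title{A Short Proof of the Optimal Competition Complexity\\ for Additive Buyers over Independent Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{competition complexity} counts the extra bidders that the VCG mechanism needs before it earns as much as the optimal Bayesian mechanism earns from the original bidders. Beyhaghi and Weinberg bounded it by $n(2+\ln(1+m/n))$ and by $9\sqrt{nm}$ for $n$ additive bidders and $m$ independent items.

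We obtain both bounds from one short argument, with $9$ improved to $5/2$. The extra bidders are recruited one at a time, under a stopping rule that uses only comparisons. For such a rule, the random number of recruits can be replaced by its mean, and two union bounds estimate that mean. Rounded up, the mean is \emph{exactly} the competition complexity against the benchmark of Eden et al., so the argument also recovers the benchmark-optimality of the second bound.
\end{abstract}

\section{Introduction}

A revenue-optimal auction for several items may be randomized, only Bayesian-truthful, and finely tuned to the prior. A seller might instead attract more bidders and sell each item by a second-price auction, which for additive bidders is the VCG mechanism. For one regular item, Bulow and Klemperer~\cite{BK96} showed that one more bidder makes up for the loss. Eden et al.~\cite{EFFTW17} asked how many are needed for several items, and named this number the \emph{competition complexity}. (For irregular items, each second-price auction is replaced by Myerson's auction~\cite{Mye81}.)

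This paper gives a short proof of the main result of Beyhaghi and Weinberg~\cite{BW19}, with a better constant in its second bound.

\medskip
\noindent\textbf{Main Result:} For $n$ additive bidders and $m$ independent items, the competition complexity is at most
\[
\min\Big\{\,n\big(2+\ln(1+m/n)\big),\ \tfrac52\sqrt{nm}\,\Big\}.
\]
For i.i.d.\ regular items, $\Omega(n\ln(m/n))$ extra bidders can be necessary when $m/n$ is large, and $\sqrt{nm}/9$ can be necessary to reach the benchmark of~\cite{EFFTW17} when $n\ge m\ge2$.

\subsection{Brief Technical Overview}

Call the item for which a bidder has the highest quantile her \emph{favorite}. For item $j$, the benchmark of~\cite{EFFTW17} is a maximum over bidders. It counts the virtual value of a bidder whose favorite is $j$, and the full value of anyone else. Among the latter bidders only the highest matters, so we search for her. We visit the bidders in decreasing order of quantile for $j$, reveal their other quantiles one at a time, and stop as soon as we see that someone's favorite is not $j$. Each revealed quantile is read as a new bidder for item $j$. Let $\tau$ be the number of these recruits. The proof has three steps.
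\begin{enumerate}
\item The recruits pay for the benchmark, because the last one is a uniform draw above the bidder we were searching for.
\item The stopping rule sees only ranks, and ranks are independent of the maximum. So the highest quantile has CDF $\E[p^{n+\tau}]\ge p^{n+\E[\tau]}$, and a fixed number $\lceil\E[\tau]\rceil$ of recruits does at least as well.
\item If $Q$ is the quantile of the bidder we find, then $\E[\tau]=\E[1/(1-Q)]$. Union bounds on the tail of $Q$ give both estimates.
\end{enumerate}

\subsection{Connection to Related Works}

The benchmark is due to Eden et al.~\cite{EFFTW17}, who derived it in the duality framework of Cai, Devanur and Weinberg~\cite{CDW16}. They also introduced the idea of reading a bidder's other quantiles as additional bidders, and proved a bound of $n+2(m-1)$. Feldman, Friedler and Rubinstein~\cite{FFR18} proved the $\Omega(n\ln(m/n))$ lower bound, and upper bounds for recovering a $1-\varepsilon$ fraction of the optimum.

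The closest work is~\cite{BW19}, which contains the only earlier proof of the two upper bounds that we know of. We take from it the plan of trading a value for the virtual value of a higher draw, and then proving stochastic dominance between quantiles. That paper carries out the plan twice.

\medskip
\noindent\textbf{Little $n$ regime.} For $n\le m$, it handles the top two bidders by separate auxiliary variables, computes the law of one by integration, and combines them through a correlation lemma.

\medskip
\noindent\textbf{Big $n$ regime.} For $n\ge m$, it reveals all quantiles of a fixed number of top bidders and considers the first of them whose favorite is not $j$. The other bidders are covered by a conditional dominance statement, which is proved by induction and a differential inequality.

\medskip
Both arguments apply Jensen's inequality to $x\mapsto p^x$ with weights found by calculation, and the correlation lemma already scans one bidder's quantiles in sequence. What we add is to \emph{stop} the scan across all bidders, to charge only for the quantiles it has revealed, and to use the classical independence of ranks and order statistics. This removes the case split, the induction, the differential inequality and the correlation lemma. It also explains the weights $n/((n+i)(n+i-1))$ in~\cite[Section~5]{BW19}: they are the probabilities $\Pr[\tau=i]$. For $m=1$ our argument reduces to the familiar short proof of the Bulow--Klemperer theorem, usually credited to Kirkegaard~\cite{Kir06}.

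Derakhshan, Ryu, Weinberg and Xue~\cite{DRWX24} later showed that $\Omega(\sqrt{nm})$ bidders are needed for $n>m\ge2$ even against the true optimum. This supersedes a secondary $\Omega(\ln n)$ bound of~\cite{BW19}, which we do not revisit. They also showed that truncated equal-revenue distributions are worst-case instances. Our Proposition~\ref{prop:exact} is a statement of the same kind for the benchmark. Other recent work treats stronger regularity assumptions and auctions for the grand bundle~\cite{BCFLW25,Hua26}.

\subsection{Roadmap}

Section~\ref{sec:prelim} states the standard tools, which are the ones that~\cite{BW19} starts from. Section~\ref{sec:single} illustrates the stopping rule for one bidder. Sections~\ref{sec:multi} and~\ref{sec:dominance} prove the upper bounds, and Appendix~\ref{app:lower} proves the lower bounds. For completeness, Appendix~\ref{app:prelim} rederives the benchmark and treats unbounded distributions.

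\section{Notation and Preliminaries}\label{sec:prelim}

Bidders are additive, and their values are drawn independently from $D=\times_{j=1}^m D_j$, where $D_j$ is a distribution on $[0,\infty)$ with CDF $F_j$. We generate values from \emph{quantiles}: the $q_{ij}$ are i.i.d.\ uniform on $(0,1)$, and bidder $i$ values item $j$ at $v_j(q_{ij})$, where $v_j(x):=\inf\{y: F_j(y)>x\}$ for $x\in[0,1)$. Ties between quantiles have probability zero and are ignored. We write:
\begin{itemize}
\item $\rev_n(D)$ for the optimal revenue from $n$ bidders, over all randomized mechanisms that are Bayesian incentive compatible (BIC) and interim individually rational (IR);
\item $\vcg_n(D)$ for the revenue of a second-price auction without reserve on each item;
\item $\srev_n(D)$ for the revenue of Myerson's optimal auction on each item;
\item $U_1,U_2,\ldots$ for i.i.d.\ uniform draws from $(0,1)$, and $M_N:=\max\{U_1,\ldots,U_N\}$.
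\end{itemize}
We take values to be bounded. The routine limit in Appendix~\ref{app:unbounded} extends the main theorem to all distributions.

\subsection{Virtual Values}

The \emph{revenue curve} of item $j$ is $R_j(x):=(1-x)v_j(x)$, with $R_j(1):=0$, and $D_j$ is \emph{regular} if $R_j$ is concave. Let $\overline R_j$ be the least concave majorant of $R_j$. The \emph{ironed virtual value} at quantile $x$ is $\vv_j(x):=-\overline R_j'(x)$, a non-decreasing function of $x$. Since $\int_x^1\vv_j\ge R_j(x)$, we have:

\begin{fact}\label{fact:above}
If $x\in[0,1)$ and $U$ is uniform on $(x,1)$, then $\E[\vv_j(U)]\ge v_j(x)$.
\end{fact}

\begin{theorem}[\cite{Mye81}]\label{thm:myerson}
Let $N\ge2$, and write $z^+:=\max\{z,0\}$. Then $\srev_N(D)=\sum_j\E[\vv_j(M_N)^+]$. If every $D_j$ is regular, then $\vcg_N(D)=\sum_j\E[\vv_j(M_N)]$.
\end{theorem}

\subsection{The Duality Benchmark}

Item $j$ is bidder $i$'s \emph{favorite} if $q_{ij}=\max_k q_{ik}$. Define
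\[
\Phi_{ij}:=\begin{cases}\vv_j(q_{ij})^+&\text{if $j$ is $i$'s favorite,}\\ v_j(q_{ij})&\text{otherwise,}\end{cases}
\qquad\qquad B_j:=\E\Big[\max_{i\in[n]}\Phi_{ij}\Big].
\]

\begin{theorem}[\cite{CDW16,EFFTW17}]\label{thm:benchmark}
$\rev_n(D)\le\sum_{j=1}^m B_j$.
\end{theorem}

We call $\sum_j B_j$ the \emph{EFFTW benchmark}.

\section{Warm-Up: Single Bidder}\label{sec:single}

Let $n=1$, and let $U_1$ be the bidder's quantile for item $j$. Reveal her other $m-1$ quantiles in turn, and stop at the first that exceeds $U_1$. If none does, draw one fresh quantile and stop. Regard these $\tau$ quantiles as recruits who bid on item $j$.

If we stop before the fresh draw, the benchmark counts $v_j(U_1)$. The last recruit is then uniform on $(U_1,1)$, so her expected virtual value covers this amount by Fact~\ref{fact:above}. Otherwise the benchmark counts $\max\{\vv_j(U_1),0\}$. The original bidder covers the first term and the fresh recruit covers the second, by Fact~\ref{fact:above} with $x=0$.

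Although $\tau$ can be as large as $m$, it is small on average. For $0\le k<m$, we have $\tau>k$ exactly when $U_1$ is the largest of the first $k+1$ quantiles. Hence
\begin{equation}\label{eq:harmonic}
\E[\tau]=1+\frac12+\cdots+\frac1m\le1+\ln m\qquad\text{when }n=1.
\end{equation}
We will see that only the mean of $\tau$ matters. From this section, the general proof uses only~\eqref{eq:harmonic}, and only for rounding.

\section{Multiple Bidders}\label{sec:multi}

One experiment serves for all $n$ and $m$.

\medskip
\noindent\textsc{Recruiting Experiment$(n,m)$:} List $U_1,\ldots,U_n$ in decreasing order, writing each of them $m-1$ times, and append a zero. Call the resulting thresholds $t_1\ge t_2\ge\cdots\ge t_{n(m-1)+1}=0$. Set
\[
\tau:=\min\{k: U_{n+k}>t_k\},\qquad Q:=t_\tau,\qquad \kappa(n,m):=\E[\tau].
\]

To couple the experiment with the benchmark, fix an item $j$ and put $q_{ij}=U_i$ for $i\in[n]$. Split the next $n(m-1)$ draws into consecutive blocks of length $m-1$. Give the $r$th block to the bidder with the $r$th highest $q_{ij}$, as her quantiles for the other items. The blocks are i.i.d.\ and independent of $U_1,\ldots,U_n$, so all $nm$ quantiles are i.i.d.\ uniform, as required. A bidder's block contains a draw above its threshold exactly when her favorite is not $j$. Therefore:

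\begin{observation}\label{obs:Q}
$Q$ is the highest $q_{ij}$ among the bidders whose favorite is not $j$, or $0$ if there are none.
\end{observation}

\begin{proposition}\label{prop:cover}
For every item $j$, $B_j\le\E[\vv_j(M_{n+\tau})]$.
\end{proposition}

\begin{proof}
A bidder whose favorite is $j$ has $\Phi_{ij}\le\max\{\vv_j(M_n),0\}$, and any other bidder has $\Phi_{ij}\le v_j(Q)$. As $v_j(Q)\ge0$,
\[
\max_{i}\Phi_{ij}\le\max\{\vv_j(M_n),\,v_j(Q)\}.
\]
Condition on $U_1,\ldots,U_n$ and $\tau$. This fixes $M_n$ and $Q$, and leaves $U_{n+\tau}$ uniform on $(Q,1)$. The conditional expectation of $\vv_j(M_{n+\tau})$ is at least $\vv_j(M_n)$, because $M_{n+\tau}\ge M_n$. It is also at least $v_j(Q)$, by $M_{n+\tau}\ge U_{n+\tau}$ and Fact~\ref{fact:above}. So it is at least the larger of the two, and taking expectations proves the claim.
\end{proof}

What remains does not involve auctions. Theorem~\ref{thm:dominance} below replaces $\tau$ by its mean, and Theorem~\ref{thm:mean} bounds that mean. Together they give the main theorem.

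\begin{theorem}\label{thm:main}
Let $D$ be additive over $m$ independent items, and let $c\ge\kappa(n,m)$ be an integer. Then $\srev_{n+c}(D)\ge\rev_n(D)$. If every $D_j$ is regular, then $\vcg_{n+c}(D)\ge\rev_n(D)$. Moreover,
\[
\lceil\kappa(n,m)\rceil\le\min\Big\{n\big(2+\ln(1+m/n)\big),\ \tfrac52\sqrt{nm}\Big\}.
\]
\end{theorem}

\begin{proof}
Each $\vv_j$ is non-decreasing, so Theorem~\ref{thm:benchmark}, Proposition~\ref{prop:cover} and Theorem~\ref{thm:dominance} give
\[
\rev_n(D)\le\sum_jB_j\le\sum_j\E[\vv_j(M_{n+\tau})]\le\sum_j\E[\vv_j(M_{n+c})].
\]
By Theorem~\ref{thm:myerson}, the last sum is at most $\srev_{n+c}(D)$, and equals $\vcg_{n+c}(D)$ for regular items.

Rounding up adds less than $1$ to the bounds of Theorem~\ref{thm:mean}. This gives the square-root bound, and the logarithmic bound for $n\ge2$. For $n=1$, use~\eqref{eq:harmonic}.
\end{proof}

\section{Stochastic Dominance via a Stopping Rule}\label{sec:dominance}

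We prove the two statements used above.

\begin{theorem}\label{thm:dominance}
For every integer $c\ge\kappa(n,m)$, $M_{n+c}$ stochastically dominates $M_{n+\tau}$.
\end{theorem}

\begin{theorem}\label{thm:mean}
$\displaystyle \kappa(n,m)=\E\Big[\frac1{1-Q}\Big]\le\min\Big\{n\big(\tfrac32+\ln(1+m/n)\big),\ \tfrac32\sqrt{nm}\Big\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dominance}]
Each threshold is either one of the draws or zero, and every draw exceeds zero. So the event $\tau=k$ is determined by the relative order of $U_1,\ldots,U_{n+k}$. By symmetry, that order is independent of $M_{n+k}$. Hence, for $p\in(0,1)$,
\[
\Pr[M_{n+\tau}\le p]=\sum_k\Pr[\tau=k]\,p^{n+k}=\E[p^{n+\tau}]\ge p^{n+\E[\tau]}\ge p^{n+c}=\Pr[M_{n+c}\le p],
\]
where the first inequality is Jensen's.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Given the earlier draws, an experiment that reaches step $k$ stops there with probability $1-t_k$. Thus $\E[\I(\tau=k)/(1-t_k)]=\Pr[\tau\ge k]$, and summing over $k$ gives $\E[1/(1-Q)]=\E[\tau]$.

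Let $y\ge1$. If $1/(1-Q)>y$, then by Observation~\ref{obs:Q} some bidder $i$ and some item $j'\ne j$ satisfy $q_{ij'}>q_{ij}>1-1/y$. A union bound over $i$, and another over the pairs $(i,j')$, give
\[
\Pr\Big[\frac1{1-Q}>y\Big]\le\min\Big\{\frac ny,\ \frac{nm}{2y^2}\Big\}.
\]
Now integrate this tail over $y>0$ in two ways, bounding it by $1$ for small $y$:
\begin{align*}
\kappa(n,m)&\le n+\int_n^{n+m}\frac ny\,dy+\int_{n+m}^\infty\frac{nm}{2y^2}\,dy\le n\Big(\frac32+\ln(1+m/n)\Big),\\
\kappa(n,m)&\le\sqrt{nm}+\int_{\sqrt{nm}}^\infty\frac{nm}{2y^2}\,dy=\frac32\sqrt{nm}.\qedhere
\end{align*}
\end{proof}

\appendix

\section{Lower Bound Examples}\label{app:lower}

\subsection{The logarithmic bound is tight}

As in~\cite{BW19}, tightness of the first bound is the following result of Feldman et al. We verify it with their posted-price mechanism, using different constants.

\begin{proposition}[\cite{FFR18}]
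Let each $D_j$ be the equal-revenue distribution, $F_j(y)=1-1/y$ for $y\ge1$, which is regular. If $m/n$ exceeds an absolute constant, then $\vcg_{n+c}(D)\ge\rev_n(D)$ requires $c=\Omega(n\ln(m/n))$.
\end{proposition}

\begin{proof}
Let $k=\lfloor m/(2n)\rfloor\ge15$ and $L=\lceil m/2\rceil$. Offer each bidder in turn any $k$ unsold items for the total price $L(\ln(k/2)-2)$. At least $L$ items are unsold when she arrives. Fix $L$ of them, and call one \emph{good} if her value for it lies in $[2L/k,L]$.

The number of good items has mean at most $k/2$, so it exceeds $k$ with probability at most $1/2$. Their total value has mean $L\ln(k/2)$ and variance at most $L^2$, so by Chebyshev's inequality it is at most the price with probability at most $1/4$. She therefore buys with probability at least $1/4$, and $\rev_n(D)\ge nm(\ln(k/2)-2)/8$.

The second highest of $N\ge2$ equal-revenue values has mean $\int_0^1N(N-1)x^{N-2}\,dx=N$. Thus $\vcg_{n+c}(D)\le m(n+c)$, and we need $c\ge n(\ln(k/2)-10)/8$.
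\end{proof}

When $n\le m=O(n)$, the matching bound $\Omega(n)$ follows from~\cite{DRWX24} by adding worthless items.

\subsection{Theorem~\ref{thm:main} is exact for the EFFTW benchmark}

The proof of Theorem~\ref{thm:main} shows that VCG reaches the benchmark on regular items whenever $c\ge\kappa(n,m)$. No smaller $c$ will do.

\begin{proposition}\label{prop:exact}
For every integer $0\le c<\kappa(n,m)$ there are i.i.d.\ regular items with $\vcg_{n+c}(D)<\sum_jB_j$. If $n\ge m\ge2$, then $\kappa(n,m)\ge\sqrt{nm}/9$.
\end{proposition}

\begin{proof}
For $T>1$, take $v_j(x)=\min\{1/(1-x),T\}-1$, a truncated equal-revenue distribution shifted to start at zero. Its revenue curve $\min\{x,(T-1)(1-x)\}$ is concave. The function $\vv_j$ equals $-1$ below quantile $1-1/T$, and $T-1$ above it. So VCG with $n+c$ bidders earns
\[
T\Pr[M_{n+c}>1-1/T]-1\le n+c-1
\]
from each item. On the other hand, $\max_i\Phi_{ij}$ equals $T-1$ if $M_n>1-1/T$, and equals $v_j(Q)$ otherwise. Hence
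\[
B_j=(T-1)\Pr[M_n>1-1/T]+\E\Big[\Big(\frac1{1-Q}-1\Big)\,\I(M_n\le1-1/T)\Big].
\]
As $T\to\infty$, this tends to $n+\kappa(n,m)-1$, by monotone convergence and Theorem~\ref{thm:mean}. The first claim follows.

For the second, put $s=1/\sqrt{nm}\le1/m$. Each bidder independently has $q_{ij}>1-s$ and a favorite other than $j$ with probability
\[
\int_0^s\big(1-(1-u)^{m-1}\big)\,du\ge\int_0^s\frac{(m-1)u}2\,du\ge\frac1{8n}.
\]
So $\Pr[Q>1-s]\ge1-e^{-1/8}\ge1/9$, and $\kappa(n,m)=\E[1/(1-Q)]\ge1/(9s)$.
\end{proof}

In this example $\srev_{n+c}(D)\le m(n+c)$, so even separate Myerson auctions need $c\ge\kappa(n,m)-1$ to reach the benchmark.

\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{The benchmark}

\begin{proof}[Proof of Theorem~\ref{thm:benchmark}]
Take a BIC and IR mechanism. Let $\pi_{ik}$ and $p_i$ be bidder $i$'s interim allocations and payment, viewed as functions of her quantiles. Fix $i$, $j$ and the $q_{ik}$ for $k\ne j$. Let $\theta$ be the largest of these quantiles ($\theta=0$ if $m=1$), so that $j$ is her favorite when $x:=q_{ij}$ exceeds $\theta$. Put
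\[
a(x):=\pi_{ij},\qquad b(x):=p_i-\sum_{k\ne j}v_k(q_{ik})\pi_{ik}.
\]
Acting as type $x'$ gives type $x$ the utility $v_j(x)a(x')-b(x')$. So $(a,b)$ is a truthful, IR mechanism for one bidder and one item. By Myerson's characterization~\cite{Mye81}, $a$ is non-decreasing, and $b$ is at most the payment under a random posted price with the same allocation. That is, for some measure $\mu\ge0$ on $[\theta,1)$ and almost every $x>\theta$, we have $a(x)=\mu([\theta,x])$ and $b(x)\le\int_{[\theta,x]}v_j\,d\mu$. Fact~\ref{fact:above} then gives
\[
\int_\theta^1b(x)\,dx\le\int(1-y)v_j(y)\,d\mu(y)\le\int\!\!\int_y^1\vv_j(x)\,dx\,d\mu(y)=\int_\theta^1\vv_j(x)a(x)\,dx.
\]
Averaging over the fixed quantiles and summing over $j$ yields $\E[p_i]\le\sum_k\E[\pi_{ik}\Phi_{ik}]$. Finally, $\sum_i\E[\pi_{ik}\Phi_{ik}]\le B_k$, because $\Phi_{ik}\ge0$ and item $k$ goes to at most one bidder.
\end{proof}

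\subsection{Unbounded distributions}\label{app:unbounded}

Let $D$ be arbitrary. For $\lambda\in(0,1)$, let $D^\lambda$ be $D$ conditioned on all $m$ quantiles being at most $\lambda$. This is a bounded product distribution, with value functions $v_j(\lambda x)$. It has three properties.
\begin{itemize}
\item \emph{Regularity is preserved.} If $R_j$ is concave, then, being non-negative, it is an infimum on $[0,1)$ of functions $\alpha+\beta(1-x)$ with $\alpha\ge0$. So $(1-x)v_j(\lambda x)$ is an infimum of the concave functions $\alpha\frac{1-x}{1-\lambda x}+\beta(1-x)$.
\item $\rev_n(D)\le\liminf_{\lambda\to1}\rev_n(D^\lambda)$. Take a mechanism for $D$ and bidders from $D^\lambda$. Independently with probability $1-\lambda^m$, exclude each bidder and simulate in her place one whose quantiles are uniform on $(0,1)^m\setminus(0,\lambda]^m$. Every bidder then faces opponents distributed as $D$, so the result is BIC and IR. It earns $\sum_i\E[p_i\,\I(\max_kq_{ik}\le\lambda)]$, which tends to the original revenue.
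\item $\srev_N(D)\ge\lambda^N\srev_N(D^\lambda)$, and likewise for $\vcg$. Indeed, run the auction for $D_j^\lambda$ on bidders from $D_j$. It is truthful with non-negative payments, and with probability $\lambda^N$ all $N$ quantiles are at most $\lambda$.
\end{itemize}
Applying Theorem~\ref{thm:main} to $D^\lambda$ and letting $\lambda\to1$ proves it for $D$.

\end{document}
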